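\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Hex}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Percolation and Freezing in Planar Zero Temperature Ising Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study zero-temperature Glauber dynamics in the plane, started from independent spins which are plus with probability $p$.

On the hexagonal lattice the dynamics freezes. We prove that the percolation threshold of the frozen state is exactly $1/2$. For every $p>1/2$ an infinite plus cluster forms in finite time and stays forever, while the size of a minus cluster has an exponential tail. We also prove that the freezing time of a spin has an exponential tail, uniformly in $p$. This confirms the threshold and the rate of convergence indicated by the simulations of Howard and Newman.

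We then turn to lattices of even degree. On the triangular lattice the threshold is $1/2$ at every finite time. On the square torus the dynamics reaches a ground state with probability at least $1/2$, whatever the size of the torus and the value of $p$.
\end{abstract}

\section{Introduction}
\subsection{Background}
A basic question about zero-temperature Glauber dynamics is whether an arbitrarily small bias in the initial spins decides the outcome. Tessler \cite{T} conjectured that on regular trees of even degree any bias leads to consensus. The same statement for $\Z^d$ is a well known conjecture. Consensus on $\Z^d$ is known for $p$ close to $1$ \cite{FSS}, and for a fixed $p>1/2$ in high dimensions \cite{Mo}. See \cite{GS} for a recent account.

The paper has two main sections. Each begins with its own background and a list of results, and continues with the proofs.

Section \ref{sec:hex} answers the question on the hexagonal lattice. Consensus is impossible there, because a face with six equal spins never changes. The majority can win only by percolating, and we show that any bias is enough for that. We then use this to determine the speed of freezing.

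Section \ref{sec:even} contains two shorter results on the triangular and square lattices.

We do not prove the consensus conjecture on $\Z^2$, and the results of Section \ref{sec:even} fall well short of it. Nor do we identify the critical exponents of the frozen state on the hexagonal lattice.

\subsection{Tools from Percolation Theory}\label{sec:tools}
We use the following known results.

\medskip\noindent
\textbf{Positive correlations} \cite{Ha,Li}. If an attractive spin system starts from a product measure, then at any fixed time increasing events are positively correlated.

\medskip\noindent
\textbf{Ends} \cite{BK}. In a translation invariant site percolation on a planar lattice, a.s.\ no cluster has three or more ends.

\medskip\noindent
\textbf{The OSSS inequality} \cite{OSSS}, in the form used in \cite{DRT2}. Let $(Z_x)$ be countably many independent variables. Let $A$ be an event decided by an algorithm which reads them one at a time and a.s.\ stops. Let $\delta_x$ be the probability that $Z_x$ is read, and $I_x$ the probability that resampling $Z_x$ changes $\mathbf 1_A$. Then
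\begin{equation}\label{eq:osss}
\P(A)\bigl(1-\P(A)\bigr)\le\sum_x\delta_xI_x .
\end{equation}

\noindent
\textbf{A differential inequality} \cite[Lemma 3.1]{DRT1}. Let $\theta_n:[a,b]\to[0,1]$ be nondecreasing differentiable functions which converge to $\theta_\infty$. Suppose that for some $c>0$ and all $n\ge1$
\begin{equation}\label{eq:drt}
\theta_n'\ \ge\ \frac{c\,n}{\sum_{j<n}\theta_j}\,\theta_n .
\end{equation}
Then there is $p^*\in[a,b]$ such that $\theta_n(p)$ decays exponentially in $n$ for $p<p^*$, and $\theta_\infty(p)\ge c(p-p^*)$ for $p>p^*$.

\section{Glauber Dynamics on the Hexagonal Lattice}\label{sec:hex}
\subsection{Background}
On the hexagonal lattice $\Hex$ there are no ties, and every spin flips only finitely many times \cite{NNS}. Howard and Newman \cite{HN} studied percolation in the resulting frozen state. They showed that at $p=1/2$ it has no infinite cluster, although the mean cluster size is infinite. Their simulations indicated a transition at $p=1/2$, with the exponents of independent percolation, and exponentially fast convergence to the frozen state.

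Camia, Newman and Sidoravicius \cite{CNS1} treated deterministic versions of the dynamics, in which a whole sublattice is updated at once. These versions reduce exactly to independent percolation on the triangular lattice. No such reduction is known for Poisson clocks. The same authors studied the speed of freezing in \cite{CNS2}. Alves and Baldasso \cite{AB} proved sharpness of the percolation transition for majority dynamics on $\Z^2$ at a fixed finite time. We know of no earlier proof that the frozen state on $\Hex$ percolates for all $p>1/2$, or that the freezing time has an exponential tail for all $p$.

Several of our ingredients are borrowed. Proposition \ref{prop:sharp} follows the method of \cite{DRT1,DRT2}, which was applied to majority dynamics in \cite{AB}. Lemma \ref{lem:AG} is an interpolation of the kind introduced by Aizenman and Grimmett \cite{AG}. Statements like Lemma \ref{lem:merge}, that a majority rule does not merge clusters, appear in \cite{CNS1,BFMM}.

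The step which allows us to pass to infinite time is the following. At time $T$, planar duality fails only on faces which carry at least four sign changes. A face is in this state with probability $O(e^{-2T})$, even when we condition on the event that this face decides a long connection.

\subsection{Preliminaries}\label{sec:prelim}
The initial spins $\xi_x$ are independent, and equal $+1$ with probability $p$. Each vertex has an independent Poisson clock of rate $1$. When its clock rings, a vertex takes the spin of the majority of its neighbors. On lattices of even degree a tie is decided by a fair coin attached to the ring.

We write $\sigma_t$ for the configuration at time $t$, and $\P_p$ for the law of the process. For fixed clocks and coins, $\sigma_t$ is increasing in $\xi$. Reversing all the spins exchanges $\P_p$ and $\P_{1-p}$. The law of $\sigma_t$ is ergodic under translations, since it is a factor of independent variables.

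\begin{defn}
Fix $T<\infty$. A walk $x_0,\dots,x_r$ is \emph{active} if there are times $T\ge t_0>\dots>t_{r-1}$ such that $x_i$ rings at time $t_i$. We denote by $Z_x$ the initial spin of $x$ together with its rings and coins in $[0,T]$.
\end{defn}

A given walk with $r$ steps is active with probability at most $T^r/r!$. Hence the expected number of active walks which start or end at a given vertex is finite. The spin $\sigma_T(y)$ is determined by the variables $Z_x$, where $x$ runs over the endpoints of the active walks from $y$. These endpoints can be found by reading their variables one after another.

\begin{defn}
Two vertices are \emph{$*$-adjacent} if they lie on a common face. This defines $*$-paths, $*$-clusters and a distance $d$. We write $B_n(z)$ for the ball of radius $n$ around $z$ in this distance, $B_n=B_n(0)$, and $S_n=B_n\setminus B_{n-1}$. Paths and clusters without a star refer to the edges of the lattice.
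\end{defn}

\begin{defn}
For a face $F$ of $\Hex$, let $N_F(t)\in\{0,2,4,6\}$ be the number of its edges whose endpoints have opposite spins at time $t$. The face is \emph{unresolved} if $N_F(t)\ge4$. A vertex of $F$ is \emph{isolated on $F$} if it disagrees with both of its neighbors on $F$.
\end{defn}

On $\Hex$ we have $|B_1|=13$. We fix a family of faces which partitions the vertices, namely one color class in the proper $3$-coloring of the faces. Its member containing $x$ is denoted $F_x$. Finally, $p_c(t)$ is the infimum of the values of $p$ for which $\sigma_t$ a.s.\ has an infinite plus cluster.

\subsection{Main Results}
Our main theorem locates the transition of the frozen state $\sigma_\infty=\lim_t\sigma_t$.

\begin{theorem}\label{thm:threshold}
On the hexagonal lattice $p_c(\infty)=1/2$. More precisely:
\begin{enumerate}
\item If $p>1/2$, there is $T<\infty$ such that a.s.\ $\sigma_t$ has an infinite plus cluster for all $t\in[T,\infty]$. The probability that the origin lies in an infinite plus cluster of $\sigma_\infty$ is at least $c(p-1/2)^C$, with absolute constants $c,C>0$.
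\item If $p<1/2$, the number of vertices in the plus cluster of the origin in $\sigma_\infty$ has an exponential tail.
\end{enumerate}
\end{theorem}

The threshold approaches its limit exponentially fast.

\begin{theorem}\label{thm:speed}
There is $C<\infty$ such that $\frac12\le p_c(t)\le\frac12+Ce^{-2t}$ for all $t\ge0$.
\end{theorem}

The last result holds for every density, including the critical one.

\begin{theorem}\label{thm:freeze}
There are $c,C>0$ such that for all $p\in[0,1]$ and $t\ge0$,
\[
\P_p(\text{the origin flips after time }t)\le Ce^{-ct}.
\]
\end{theorem}

For $0<p<1$ the decay cannot be faster than exponential. Indeed, with probability $c(p)e^{-t}$ the origin is minus, has not yet rung at time $t$, and has two neighbors lying on faces which are plus from the start.

\subsection{The Faces}
We begin with three lemmas on the dynamics.

\begin{lemma}\label{lem:frozen}
Suppose that the vertices of a set $W$ have the same spin at some time, and that each of them has at least two neighbors in $W$. Then no vertex of $W$ flips afterwards. In particular, a monochromatic face never changes.
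\end{lemma}
\begin{proof}
The first flip of a vertex of $W$ must be preceded by a flip of one of its neighbors in $W$. Iterating gives arbitrarily long active walks from one vertex, and a.s.\ there are none.
\end{proof}

\begin{lemma}\label{lem:faces}
The function $N_F(t)$ is nonincreasing, and each vertex flips at most $9$ times. Moreover, conditionally on $\xi$ and on the clocks of all the vertices outside $F$,
\[
\P(F\text{ is unresolved at time }T)\le\tfrac32e^{-2T}.
\]
\end{lemma}
\begin{proof}
A vertex which flips disagrees with at least two of its three neighbors. So on each of its faces it disagrees with at least one neighbor, and no $N_F$ increases. Any two of its edges lie on a common face, so it is isolated on some face $F$, and there $N_F$ drops by $2$. Each of its three faces allows at most three such drops.

A vertex which is isolated on $F$ flips at its next ring if it is still isolated then, whatever its third neighbor does. If $N_F=6$, all six vertices are isolated. If $N_F=4$, at least two are, because the two remaining edges cover at most four vertices.

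Put $V(6)=3/2$, $V(4)=1$ and $V(2)=V(0)=0$. Under the conditioning, the process is adapted to the filtration of the six clocks of $F$. The drift of $V(N_F)$ is $-3$ when $N_F=6$, and at most $-2$ when $N_F=4$. Hence $e^{2t}V(N_F(t))$ is a supermartingale, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:merge}
Fix $T$, and let $\K$ be the union of the plus $*$-clusters of $\sigma_T$ which meet $B_1$. Let $Y\ni0$ be a connected set, each of whose vertices is plus at some time $t\ge T$. This time may depend on the vertex. Then $|Y|\le13|\K|$.
\end{lemma}
\begin{proof}
Suppose that $v$ is plus at a time $t\ge T$. We claim that each of the three faces at $v$ contains a plus vertex of $\sigma_T$, and that all these vertices belong to one plus $*$-cluster $K(v)$ of $\sigma_T$.

We use induction on the greatest length of a walk from $v$ which is active in the time interval $(T,t]$. If $\sigma_T(v)=+1$ the claim is clear. Otherwise $v$ flipped to plus at some time $s\in(T,t]$. Just before $s$ it had two plus neighbors $a$ and $b$, and the induction hypothesis applies to them. They lie on a common face, so $K(a)=K(b)$. Every face at $v$ contains $a$ or $b$, and the claim follows.

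Adjacent vertices of $Y$ share a face, so $K(v)=K(0)\subset\K$ for all $v\in Y$. Thus each vertex of $Y$ is within distance $1$ of $\K$.
\end{proof}

\subsection{Percolation at a Fixed Time}
Throughout this subsection $T<\infty$ is fixed and $p\in[1/4,3/4]$.

Let $A$ be an event which is an increasing function of finitely many spins of $\sigma_T$. It may also depend on additional independent variables. We call a face $F$ \emph{decisive} if $A$ occurs when $\xi$ is set to plus on $F$, and fails when $\xi$ is set to minus on $F$. By Lemma \ref{lem:frozen}, whether $F$ is decisive depends neither on the initial spins of $F$ nor on its clocks.

\begin{lemma}\label{lem:russo}
$\displaystyle\sum_F\P_p(F\text{ is decisive})\le3\cdot4^5\,\frac{\partial}{\partial p}\P_p(A)$.
\end{lemma}
\begin{proof}
Given the clocks, $A$ depends on a finite number of initial spins, and this number has finite mean. So $\P_p(A)$ is continuously differentiable, and Russo's formula gives $\partial_p\P_p(A)=\sum_x\P_p(\xi_x\text{ is pivotal})$.

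Condition on everything except the initial spins of $F$, and suppose that $F$ is decisive. Raise these six spins from minus to plus, one at a time. We find a vertex $x\in F$ and values of the other five spins for which $\xi_x$ is pivotal. These values have probability at least $4^{-5}$. Hence
\[
\P_p(F\text{ is decisive})\le4^5\sum_{x\in F}\P_p(\xi_x\text{ is pivotal}).
\]
Now sum over $F$, and use that each vertex lies on three faces.
\end{proof}

Write $x\leftrightarrow S$ if $x$ is joined to $S$ by a plus $*$-path of $\sigma_T$. Put $\theta_n(p)=\P_p(0\leftrightarrow S_n)$, $\theta_0=1$ and $\theta_\infty=\lim_n\theta_n$.

\begin{proposition}\label{prop:sharp}
There is $p_T^*\in[1/4,1/2]$ such that $\theta_n(p)$ decays exponentially in $n$ for $p<p_T^*$, and
\[
\theta_\infty(p)\ge ce^{-CT}(p-p_T^*)\qquad\text{for }p>p_T^*.
\]
Here $c,C>0$ are absolute constants.
\end{proposition}
\begin{proof}
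We apply \eqref{eq:osss} to $A=\{0\leftrightarrow S_n\}$ and the variables $Z_x$.

Whatever $Z_x$ is, $\sigma_T$ lies between the two configurations obtained by setting $\xi$ to minus and to plus on $F_x$. Neither of these depends on $Z_x$. So $I_x\le\P_p(F_x\text{ is decisive})$, and Lemma \ref{lem:russo} gives
\begin{equation}\label{eq:inf}
\sum_xI_x\le18\cdot4^5\,\theta_n'(p).
\end{equation}

For $1\le k\le n$ we use the following algorithm. It finds the spins of $\sigma_T$ on $S_k$. It then repeatedly finds the spin of a vertex of $B_n$ which is $*$-adjacent to a plus vertex already known to be joined to $S_k$. To find $\sigma_T(y)$ it reads $Z_x$ at the endpoints of all the active walks from $y$. The algorithm decides $A$, since every $*$-path from $0$ to $S_n$ meets $S_k$.

Let $Q_y$ be the event that the algorithm finds $\sigma_T(y)$. It is increasing in $\sigma_T$. If $Z_x$ is read, then there is an active walk $\gamma$ from some $y$ to $x$ such that $Q_y$ occurs.

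Fix such a walk, with $r$ steps, and let $L$ be the event that $\xi$ is plus on $\bigcup_{z\in\gamma}F_z$. Setting $\xi$ to plus on this set preserves $Q_y$, and makes the clocks on $\gamma$ irrelevant. Therefore
\[
\P_p(\gamma\text{ is active},\,Q_y)\le\frac{T^r}{r!}\,\P_p(Q_y\mid L)
\le\frac{T^r}{r!}\,4^{6(r+1)}\,\P_p(Q_y\cap L).
\]
On $Q_y\cap L$ the walk $\gamma$ is plus at time $T$, and so $x\leftrightarrow S_k$. There are $3^r$ walks with $r$ steps which end at $x$. Summing over them, the probability $\delta_x(k)$ that $Z_x$ is read satisfies
\[
\delta_x(k)\le C_T\,\P_p(x\leftrightarrow S_k)\le C_T\,\theta_{|k-d(0,x)|},
\qquad C_T=4^6\exp(3\cdot4^6T).
\]
Consequently $\sum_{k=1}^n\delta_x(k)\le2C_T\sum_{j<n}\theta_j$. Also $1-\theta_n\ge4^{-6}$, since $F_0$ may be minus from the start. Summing \eqref{eq:osss} over $k$ and using \eqref{eq:inf}, we get \eqref{eq:drt} with a constant of the form $ce^{-CT}$.

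It remains to see that $p_T^*\le1/2$. By planar duality, a rectangle is always crossed horizontally by a plus $*$-path or vertically by a minus path. So for some absolute $a>0$ and all large $n$, the ball $B_n$ contains a monochromatic $*$-path whose endpoints are at distance at least $an$. At $p=1/2$ the two signs have the same law, so
\[
2|B_n|\,\theta_{\lfloor an\rfloor}(1/2)\ge1.
\]
This rules out exponential decay at $p=1/2$.
\end{proof}

The next lemma is the key step. It passes from $*$-paths to true paths at an exponentially small cost in $p$.

\begin{lemma}\label{lem:AG}
Let $\delta_T=4608\,e^{-2T}$, and assume that $[p,p+\delta_T]\subset[1/4,3/4]$. Then
\[
\P_{p+\delta_T}(\text{the plus cluster of }0\text{ in }\sigma_T\text{ is infinite})\ge\theta_\infty(p).
\]
\end{lemma}
\begin{proof}
Mark each face with probability $s$, independently of everything else. Join two plus vertices of $\sigma_T$ if they are adjacent, or if they lie on a common marked face. Let $A$ be the event that the component of $0$ in this graph meets $S_n$, and let $\phi(p,s)$ be its probability. Then $\phi(p,1)=\theta_n(p)$, while $s=0$ corresponds to true paths. By Russo's formula,
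\[
\partial_s\phi=\sum_F\P(\text{the mark of }F\text{ is pivotal}).
\]

Suppose that the mark of $F$ is pivotal. This has two consequences.

First, $F$ is unresolved at time $T$. Otherwise its plus vertices would form a single arc, and would be joined without the mark.

Second, $F$ is decisive. Indeed, $A$ occurs when $F$ is marked, and it still occurs if we then set $\xi$ to plus on $F$. Likewise $A$ fails when $F$ is unmarked, and it still fails if we then set $\xi$ to minus on $F$. In both cases $F$ is monochromatic at time $T$, so its mark has no effect.

The event that $F$ is decisive is determined by $\xi$, the marks and the clocks outside $F$. We may therefore condition on it in Lemma \ref{lem:faces}. Together with Lemma \ref{lem:russo}, this gives
\[
\partial_s\phi\le\tfrac32e^{-2T}\sum_F\P(F\text{ is decisive})\le\delta_T\,\partial_p\phi .
\]
Thus $\phi(p+u\delta_T,1-u)$ is nondecreasing in $u\in[0,1]$, and $\phi(p+\delta_T,0)\ge\theta_n(p)$. Now let $n\to\infty$.
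\end{proof}

The remaining two lemmas are standard. The first is essentially contained in \cite{HN}, and its proof is Zhang's argument \cite{Gr}.

\begin{lemma}\label{lem:zhang}
At $p=1/2$ the configuration $\sigma_T$ a.s.\ has no infinite cluster.
\end{lemma}
\begin{proof}
Assume the contrary. By ergodicity, the number of infinite plus clusters is an a.s.\ constant. We first show that it is $1$.

Given a finite connected set $\Lambda$, set $\xi$ to plus on $\Lambda$ and erase the rings of $\Lambda$ in $[0,T]$. The new law is absolutely continuous with respect to the old one. The change increases $\sigma_T$, affects only finitely many of its spins, and merges all the plus clusters which meet $\Lambda$. If there were three or more infinite plus clusters, then for large $\Lambda$ we would get a cluster with three ends with positive probability, which is impossible. If there were exactly two, we would get exactly one with positive probability, which is impossible too. So the infinite plus cluster is unique, and by symmetry so is the infinite minus cluster.

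Take a large hexagonal region which is invariant under rotation by $\pi/3$. With probability close to $1$, one of its six sides is joined to infinity by a plus path outside the region. By positive correlations and the square root trick, the same is true of each particular side. It is also true for minus paths. So with positive probability there are infinite plus paths from sides $1$ and $3$, and infinite minus paths from sides $2$ and $4$.

The two plus paths belong to one cluster. This cluster contains a doubly infinite path which separates the tails of the two minus paths. That contradicts the uniqueness of the infinite minus cluster.
\end{proof}

\begin{lemma}\label{lem:volume}
If $\theta_n(p)$ decays exponentially, then the number of vertices in the plus $*$-cluster of $0$ in $\sigma_T$ has an exponential tail. Hence so does $|\K|$.
\end{lemma}
\begin{proof}
Call $z$ \emph{bad} if an active walk with $n$ steps starts in $B_n(z)$, or if $z$ is joined to distance $n$ by a plus $*$-path. This event depends only on the variables in $B_{2n}(z)$. Its probability is
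\[
\beta\le|B_n|\frac{(3T)^n}{n!}+\theta_n .
\]
Fix $n$ so large that $e|B_{8n+1}|\beta\le1/2$.

Suppose that the $*$-cluster of $0$ has $N>|B_n|$ vertices. Then all of them are bad. Take a maximal subset of them which contains $0$ and whose points are more than $4n$ apart. It has at least $N/|B_{4n}|$ points, and it is connected by steps of length at most $8n+1$.

There are at most $(e|B_{8n+1}|)^k$ sets of $k$ points which contain $0$ and have these two properties. Each is entirely bad with probability $\beta^k$. So the probability that the $*$-cluster has at least $N$ vertices is at most $2^{-N/|B_{4n}|}$.
\end{proof}

\subsection{The Threshold of the Frozen State}
\begin{proof}[Proof of Theorem \ref{thm:speed}]
The lower bound follows from Lemma \ref{lem:zhang} and monotonicity in $p$. If $\delta_t<1/4$, then Proposition \ref{prop:sharp} and Lemma \ref{lem:AG} show that $\sigma_t$ percolates for every $p\in(1/2+\delta_t,3/4]$. So $p_c(t)\le1/2+2\delta_t$. This bound is trivial when $\delta_t\ge1/4$.
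\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(1) By monotonicity we may assume that $p=1/2+\varepsilon\le3/4$. Choose $T$ with $\delta_T=\varepsilon/2$. By Lemma \ref{lem:AG} and Proposition \ref{prop:sharp}, the origin lies in an infinite plus cluster of $\sigma_T$ with probability at least
\[
\theta_\infty(1/2+\varepsilon/2)\ge ce^{-CT}\varepsilon/2\ge c'\varepsilon^{C'} .
\]
This event is increasing in $\xi$. So with probability at least $4^{-6}c'\varepsilon^{C'}$ it occurs while $F_0$ is plus from the start.

In that case there is, at time $T$, an infinite plus path starting on the plus face $F_0$. Each vertex in the union of the path and the face has two neighbors in this union. By Lemma \ref{lem:frozen} the union is plus forever. By ergodicity, a.s.\ such a path exists somewhere.

(2) We may assume that $p\ge1/4$. Choose $T$ with $p+2\delta_T\le1/2$. We claim that $p_T^*\ge p+\delta_T$. Otherwise $\theta_\infty(p+\delta_T)>0$, and by Lemma \ref{lem:AG} the configuration $\sigma_T$ percolates at density $p+2\delta_T\le1/2$. This contradicts Lemma \ref{lem:zhang}.

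Hence $p<p_T^*$, and by Lemma \ref{lem:volume},
\begin{equation}\label{eq:K}
\P_p(|\K|\ge n)\le Ce^{-cn}
\end{equation}
for some $c,C>0$ depending on $p$. By Lemma \ref{lem:merge}, the plus cluster of the origin in $\sigma_\infty$ has at most $13|\K|$ vertices.
\end{proof}

Reversing the spins in part (2) gives the following picture.

\begin{conclusion}
For every $p>1/2$ the frozen state has an infinite plus cluster, all its minus clusters are finite, and the size of the minus cluster of a given vertex has an exponential tail.
\end{conclusion}

\subsection{The Speed of Freezing}
We now prove Theorem \ref{thm:freeze}. A late flip is the end of a long chain of flips. Away from $p=1/2$ such a chain is confined by \eqref{eq:K}. Near $p=1/2$ the clusters are large, and we show instead that the chain is also present in a second process, which is subcritical.

\begin{proof}[Proof of Theorem \ref{thm:freeze}]
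Put $\eta=10^{-3}$ and $p_0=1/2-\eta/2$. Fix $T$ for which \eqref{eq:K} holds at $p_0$. By the symmetry between the signs it is enough to treat two cases:
\begin{enumerate}
\item[(i)] $p\le p_0$, and the origin flips after time $t$;
\item[(ii)] $|p-1/2|\le\eta/2$, and the origin flips from plus to minus after time $t$.
\end{enumerate}
We may assume that $t>T$.

\medskip\noindent
\emph{The chain of flips.} Call a vertex \emph{unstable} if it disagrees with at least two of its neighbors. An unstable vertex flips when it rings, and is stable immediately afterwards. A stable vertex can become unstable only when a neighbor with the same spin flips.

Trace back the flip of the origin until time $T$. We obtain a walk $x_1,\dots,x_m=0$ and times $T=s_0<s_1<\dots<s_m$, with $s_m>t$, such that:
\begin{itemize}
\item $s_i$ is the first ring of $x_i$ after $s_{i-1}$, and $x_i$ flips at that time;
\item all these flips are in the same direction;
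\item for $i<m$, just before $s_i$ the vertex $x_{i+1}$ is the only neighbor which agrees with $x_i$.
\end{itemize}
Let $Y=\{x_1,\dots,x_m\}$. By Lemma \ref{lem:faces}, $m\le9|Y|$.

For a fixed walk with $m$ vertices, $s_m-T$ is a sum of $m$ independent exponential variables of mean $1$. It exceeds $t-T$ with probability at most $2^me^{-(t-T)/2}$. So the probability that a chain with $m\le t/10$ exists is at most
\[
\sum_{m\le t/10}6^me^{-(t-T)/2}\le Ce^{-t/4}.
\]
It remains to bound $|Y|$ by a variable with an exponential tail, uniformly in $p$.

\medskip\noindent
\emph{Case (i).} Each vertex of $Y$ flips after time $T$, so it is plus at some time after $T$. By Lemma \ref{lem:merge}, $|Y|\le13|\K|$. Since $|\K|$ is increasing in $\xi$, the bound \eqref{eq:K} at $p_0$ applies.

\medskip\noindent
\emph{Case (ii).} We define a second initial configuration $\xi'$, face by face in our fixed partition. On $F_0$ it is plus. On any other face of the partition it equals $\xi$, unless $\xi$ is plus on the whole face, in which case $\xi'$ is minus on the whole face. Let $\sigma'$ be the process started from $\xi'$ with the same clocks.

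Consider a face of the partition other than $F_0$, and an increasing event $E$ of its six spins which is neither empty nor certain. Then
\[
\P_p(\xi'\in E)=\P_p(\xi\in E)-p^6\le\P_{p-\eta}(\xi\in E)+6\eta-p^6\le\P_{p_0}(\xi\in E).
\]
The faces of the partition are independent. So $\xi'$ is stochastically dominated by independent spins of density $p_0$, conditioned to be plus on $F_0$. Let $\K'$ be defined from $\sigma'_T$ as $\K$ is from $\sigma_T$. Then
\[
\P_p(|\K'|\ge n)\le p_0^{-6}\,\P_{p_0}(|\K|\ge n)\le Ce^{-cn}.
\]

Say that $y$ is \emph{in excess} at time $s$ if $\sigma_s(y)=+1$ and $\sigma'_s(y)=-1$. The origin is never in excess, since $F_0$ stays plus in $\sigma'$. A \emph{tether} of $y$ is a simple plus path of $\sigma$ which avoids the origin and joins $y$ to a face that is plus in $\xi$. A tether stays plus for as long as $y$ does. Indeed, the face never changes, and each inner vertex of the path has two neighbors on the path.

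\begin{claim}\label{clm:tether}
A vertex which is in excess has a tether.
\end{claim}
\begin{proof}
We use induction on the greatest length of an active walk from $(y,s)$. If $y$ has not rung before time $s$, then it lies on a face that is plus in $\xi$, and the path consisting of $y$ alone is a tether.

Otherwise, consider the last ring of $y$. The majority rule is monotone, so at that moment some neighbor $z$ was in excess. By induction $z$ had a tether. If it passes through $y$, cut it at $y$, and if not, extend it by $y$. Since $y\neq0$, this gives a tether of $y$ immediately after the ring. It stays plus until time $s$, because $y$ does.
\end{proof}

Now suppose that some $x_i$ is in excess just before $s_i$. Then $i<m$, and $x_i$ has a tether. Since $x_i$ is about to flip, it does not lie on a plus face. So the tether continues to the only plus neighbor $x_{i+1}$ of $x_i$. The rest of it is a tether of $x_{i+1}$, and this stays plus until $s_{i+1}$. Repeating the argument, we find that $x_m=0$ has a tether. This is absurd, since tethers avoid the origin.

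Thus no $x_i$ is in excess just before $s_i$. It is plus in $\sigma$ at that moment, so it is plus in $\sigma'$ as well. Lemma \ref{lem:merge}, applied to $\sigma'$, gives $|Y|\le13|\K'|$. This completes the proof.
\end{proof}

\section{Glauber Dynamics on Lattices of Even Degree}\label{sec:even}
\subsection{Background}
On the triangular and square lattices there are ties, and no finite set of spins is stable by itself. One expects any bias to lead to consensus.

On a finite square torus the dynamics may instead stop in a configuration of parallel stripes \cite{SKR}. For $p=1/2$ and a large torus, Barros, Krapivsky and Redner \cite{BKR} predicted from critical percolation that the probability of stripes is about $0.34$. We know of no earlier proof that this probability is bounded away from $1$.

\subsection{Main Results}
The first result is a percolation form of the consensus conjecture. It adapts the method of \cite{AB} to a self-dual lattice.

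\begin{theorem}\label{thm:tri}
On the triangular lattice, let $t<\infty$. If $p>1/2$, then $\sigma_t$ a.s.\ has an infinite plus cluster, and the size of the minus cluster of the origin has an exponential tail. In particular $p_c(t)=1/2$.
\end{theorem}

\begin{theorem}\label{thm:torus}
On the torus $(\Z/L\Z)^2$, for every $L\ge3$ and every $p\in[0,1]$, the dynamics is absorbed in one of the two constant configurations with probability at least $1/2$.
\end{theorem}

\subsection{The Triangular Lattice}
\begin{proof}[Proof of Theorem \ref{thm:tri}]
Here $*$-paths are ordinary paths. Take $T=t$. We repeat the proof of Proposition \ref{prop:sharp}, with one change. In place of setting $\xi$ to $\pm1$ on $F_x$, we set $\xi_x=\pm1$ and erase the rings of $x$ in $[0,T]$. Call $x$ decisive if the event occurs after the first of these two operations and fails after the second.

The two resulting configurations do not depend on $Z_x$, and $\sigma_T$ lies between them. So $I_x\le\P_p(x\text{ is decisive})$. If $x$ is decisive and does not ring, then $\xi_x$ is pivotal. Hence $\sum_xI_x\le e^T\theta_n'$.

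The event $L$ is now the event that the vertices of $\gamma$ are plus at time $0$ and do not ring in $[0,T]$. Its probability is at least $(e^{-T}/4)^{r+1}$. Therefore $C_T$ is replaced by the finite constant
\[
\sum_r6^r(4e^T)^{r+1}\frac{T^r}{r!}.
\]
Finally $1-\theta_n\ge e^{-T}/4$. So \eqref{eq:drt} holds, and duality gives $p_T^*\le1/2$ as before.

Lemmas \ref{lem:zhang} and \ref{lem:volume} hold with the same proofs, with $6T$ in place of $3T$. The first shows that $p_T^*=1/2$. The second, together with the symmetry between the signs, gives the tail of the minus cluster.
\end{proof}

\begin{rmk}
The constants in this proof deteriorate as $t$ grows, and there is no analogue of Lemma \ref{lem:merge}, since minus clusters can merge at any time. This is why Theorem \ref{thm:tri} does not give consensus.
\end{rmk}

\subsection{The Square Torus}
The following description of the final state is well known. We include the proof.

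\begin{lemma}\label{lem:stripes}
The dynamics on the torus is a.s.\ absorbed in a configuration in which all the rows are monochromatic, or all the columns are monochromatic.
\end{lemma}
\begin{proof}
The chain a.s.\ enters a closed communicating class. The energy never increases, so it is constant on the class. Hence no configuration of the class has a vertex which disagrees with three or more neighbors.

Take a configuration of the class with the largest number of plus spins. In it, no minus vertex has two plus neighbors. Extend it periodically to $\Z^2$. Each plus cluster is then a product of two intervals, and by periodicity each interval is either finite or all of $\Z$.

Suppose that both intervals are finite. Then the vertices in the top row of the cluster may flip one after another, and the last of them has three minus neighbors before it flips. This is impossible. So the plus set is a union of rows or a union of columns.

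A stripe of width one can be broken at a vertex, and then a neighbor of this vertex disagrees with three of its own neighbors. This is impossible too. So all the stripes have width at least two, and the configuration is absorbing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $R$ be the event that the final configuration has a row which is all plus, and $V$ the event that it has a column which is all plus. By Lemma \ref{lem:stripes}, the final configuration is nonconstant if and only if exactly one of $R$ and $V$ occurs.

By the symmetry of the torus, the two events have the same probability $u$. Both are increasing. Positive correlations hold at every finite time, and hence in the limit, so $\P_p(R\cap V)\ge u^2$. The probability of a nonconstant final configuration is therefore
\[
2u-2\,\P_p(R\cap V)\le2u(1-u)\le\tfrac12 .\qedhere
\]
\end{proof}

\end{document}
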